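\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{dfnintro}[thmintro]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calp}{\mathcal{P}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sN}{{}^*\bbN}
\newcommand{\sR}{{}^*\bbR}
\newcommand{\Zmax}{Z_{\max}}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\ngrp}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\phi}{\varphi}

\title{Recognizing a relatively hyperbolic group\\ in the ultraproduct of its Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

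\begin{document}
\maketitle

\begin{abstract}
Dahmani and Guirardel showed that a non-elementary rigid relatively hyperbolic group is determined by any cofinal sequence of its Dehn fillings, taken with their peripheral structures. We give a short proof of this theorem in its full generality. Two groups with the same fillings embed in the ultraproduct of these fillings, each as the stabilizer of a connected component of a graph, and we show that they are conjugate there. No cone-off construction and no co-Hopf theorem is needed. The geometric part of the proof is a single lemma on isometries that almost fix a long geodesic.
\end{abstract}

\section{Introduction}

\subsection{Rigidity under Dehn filling}

\paragraph{The question.}
A group can sometimes be identified from a family of its quotients. For finite quotients this is the problem of profinite rigidity, whose answer is often negative. Dahmani and Guirardel \cite{DG18} found that for a large class of relatively hyperbolic groups, the answer becomes positive if one uses Dehn fillings instead. The purpose of this paper is to give a simpler proof of their result.

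\paragraph{Dehn fillings.}
Let $G$ be a finitely generated group, hyperbolic relative to finitely generated subgroups $P_1,\dots,P_k$, and let $\calp$ be the set of their conjugacy classes. The conjugates of the $P_j$ are called \emph{peripheral}, and their subgroups and elements are called \emph{parabolic}. The pair $(G,\calp)$ is \emph{non-elementary} if $G$ is not finite, virtually cyclic or parabolic.

A choice of normal subgroups $N_j\lhd P_j$ defines a \emph{Dehn kernel} $K=\ngrp{N_1,\dots,N_k}\lhd G$ and a \emph{Dehn filling} $G/K$. The images of the $P_j$ give $G/K$ a peripheral structure $\bar\calp$, again a set of conjugacy classes of subgroups. The filling is called \emph{finite} if every $N_j$ has finite index in $P_j$. A sequence of Dehn kernels $K_i=\ngrp{N^i_1,\dots,N^i_k}$ is \emph{cofinal} if, for each $j$, every non-trivial element of $P_j$ lies in $N_j^i$ for only finitely many $i$.

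\paragraph{The rigidity theorems.}
The first statement is the main result of \cite{DG18}.

\begin{thmintro}[see Corollary \ref{cor:finite}]\label{thm:A}
Let $(G,\calp)$ and $(G',\calp')$ be non-elementary $\Zmax$-rigid relatively hyperbolic groups whose peripheral subgroups are infinite and residually finite. If their finite Dehn fillings represent the same isomorphism classes of groups with peripheral structure, then some isomorphism $G\to G'$ takes $\calp$ to $\calp'$.
\end{thmintro}

\begin{dfnintro}\label{dfn:rigid}
A subgroup of $G$ is $\Zmax$ if it is maximal among the non-parabolic virtually cyclic subgroups with infinite center. The pair $(G,\calp)$ is \emph{$\Zmax$-rigid} if $G$ does not split non-trivially, as an amalgam or an HNN extension, over a finite, parabolic or $\Zmax$ subgroup in such a way that every $P_j$ is conjugate into a vertex group.
\end{dfnintro}

The groups called \emph{rigid} in \cite{DG18} have no such splitting over any finite, parabolic or virtually cyclic subgroup, so they are $\Zmax$-rigid. Theorem \ref{thm:A} comes from a statement about arbitrary cofinal sequences.

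\begin{thmintro}[see Theorem \ref{thm:main}]\label{thm:B}
Let $(G,\calp)$ and $(G',\calp')$ be non-elementary $\Zmax$-rigid relatively hyperbolic groups with infinite peripheral subgroups. Let $(K_i)$ and $(K_i')$ be cofinal sequences of Dehn kernels, and let $\phi_i\colon G/K_i\to G'/K'_i$ be isomorphisms respecting the peripheral structures. Then there is an isomorphism $(G,\calp)\to(G',\calp')$ which, for infinitely many $i$, induces $\phi_i$ up to conjugation.
\end{thmintro}

What we prove is the most general form \cite[Theorem 5.2]{DG18}, which allows finite peripheral subgroups and only asks the $\phi_i$ to preserve types. We do not discuss the separate variant for small peripheral subgroups given in \cite{DG18}.

\paragraph{Earlier work.}
To our knowledge, the original proof is the only one in the literature. The theorem is applied in \cite{DT19}, and its method is adapted to Gromov--Thurston manifolds in \cite{SV26}.

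That proof cones off horoballs at depths increasing with $i$. It establishes lifting and uniform properness statements for the resulting spaces, and describes the finite subgroups and the non-loxodromic elements of the fillings. A limiting argument then gives monomorphisms $G\to G'$ and $G'\to G$. Their surjectivity is deduced from a co-Hopf theorem, which takes a second limiting argument and a study of the iterates of an endomorphism.

\paragraph{The ultraproduct of the fillings.}
We regard $G$ and $G'$ as subgroups of one group, the ultraproduct $\Gamma$ of the groups $G/K_i\simeq G'/K_i'$. Let $X$ be the cusped graph of $G$. Then $\Gamma$ acts on the ultraproduct $Y$ of the graphs $X/K_i$, and likewise on a graph $Y'$ built from $G'$. These graphs are disconnected, and the proof has three steps.
\begin{enumerate}
\item $X$ is a connected component of $Y$, and its stabilizer is $G$.
\item Since $G$ is non-elementary, it preserves no other component of $Y$.
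\item Since $G$ is $\Zmax$-rigid, it preserves a translate of $X'$ in $Y'$.
\end{enumerate}
By the first and third steps, and by symmetry, each of $G,G'$ is conjugate in $\Gamma$ into the other. By the second, $G$ is not conjugate to a proper subgroup of itself. So $G$ and $G'$ are conjugate.

The first step is formal, and takes the place of all lifting and uniform properness statements. The second takes the place of the co-Hopf theorem. It follows in a few lines from Lemma \ref{lem:key}, which the third step needs anyway.

\paragraph{What is borrowed.}
As in \cite{DG18}, we quote two substantial results: the Dehn filling theorem with a uniform hyperbolicity constant (Theorem \ref{thm:DF}), and Rips theory (Theorem \ref{thm:rips}). The latter is to be expected, since for trivial kernels Theorem \ref{thm:B} already contains Paulin's finiteness theorem for outer automorphism groups. No result of \cite{DG18} is used.

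The third step is the Bestvina--Paulin argument \cite{Bes88,Pau91}, extended to relatively hyperbolic groups in \cite{BS08} and applied to Dehn fillings in \cite{DG18}. Counting commutators is Paulin's idea, and the observation that arc stabilizers are $\Zmax$ comes from \cite{DG11}. Limits of the graphs $X/K_i$ also appear in \cite{SV26}, and the use of ultraproducts for such limits goes back to \cite{vdDW84,Chi91}. The conclusion imitates the familiar way of matching the vertex groups of two Grushko decompositions. What we believe to be new is the conjugacy argument in $\Gamma$, together with the use of one lemma for both the second and the third step.

\subsection{The isomorphism problem}

The main application in \cite{DG18} is algorithmic. We recover it in the last section.

\begin{thmintro}\label{thm:C}
Consider pairs $(G,\calp)$, $(G',\calp')$ that are relatively hyperbolic, non-elementary and $\Zmax$-rigid, with infinite residually finite peripheral subgroups. Given finite presentations of $G$ and $G'$, and finite sets of words generating each $P_j$ and each $P'_j$, one can decide whether the pairs are isomorphic, and find an isomorphism if they are.
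\end{thmintro}

\section{Relatively hyperbolic groups}

Write $(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$. A connected graph is \emph{$\delta$-hyperbolic} if any geodesics $\alpha$ from $x$ to $y$ and $\beta$ from $x$ to $z$, parametrized by arc length, satisfy
\begin{equation}\label{eq:thin}
d(\alpha(s),\beta(s))\le\delta\qquad\text{for } 0\le s\le (y|z)_x .
\end{equation}
The stable length $\tau(g)=\lim_n d(x,g^nx)/n$ of an isometry of such a graph does not depend on $x$. By \cite[Chapitre 9, Lemme 2.2]{CDP90},
\begin{equation}\label{eq:lox}
\text{if } \tau(g)=0,\text{ then } d(x,g^2x)\le d(x,gx)+2\delta \text{ for all } x.
\end{equation}

Choose a finite generating set $S$ of $G$ such that $S\cap P_j$ generates $P_j$ for each $j$. The \emph{cusped graph} $X$ of Groves and Manning has as vertices the elements $g\in G$, also written $(g,j,0)$, and the triples $(g,j,n)$ with $g\in G$, $1\le j\le k$ and $n\ge1$. The integer $n$ is the \emph{depth}. The edges join
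\begin{itemize}
\item $g$ to $gs$, for $s\in S\setminus\{1\}$;
\item $(g,j,n)$ to $(g,j,n+1)$, for $n\geq 0$;
\item $(g,j,n)$ to $(gp,j,n)$, for $n\ge 1$ and $p\in P_j\setminus\{1\}$ of length at most $2^n$ in the generators $S\cap P_j$.
\end{itemize}
This graph is connected and locally finite, and $G$ acts freely on its vertices. Relative hyperbolicity of $(G,\calp)$ is equivalent to hyperbolicity of $X$ \cite[Theorem 3.25]{GM08}.

An element is \emph{hyperbolic} if it has infinite order and is not parabolic. For such an element $h$, let $E^+(h)$ be the subgroup of elements of $G$ that commute with some positive power of $h$. We use three standard facts; see \cite[\S2]{GM18} and \cite[Theorem 4.3]{Osi06}.
\begin{enumerate}[(F1)]
\item A subgroup containing no hyperbolic element is finite or parabolic.
\item If $h$ is hyperbolic, then so are its non-zero powers, $\tau(h)>0$ in $X$, and $\grp h$ has finite index in $E^+(h)$.
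\item Distinct peripheral subgroups have finite intersection.
\end{enumerate}
The group $E^+(h)$ is $\Zmax$. Indeed, it is virtually cyclic and not parabolic. Being finitely generated, it has a positive power of $h$ in its center. Any virtually cyclic group with infinite center that contains $h$ also has a positive power of $h$ in its center, so lies in $E^+(h)$.

Finally, we recall some facts about $\bbR$-trees \cite[Chapter 3]{Chi01}. An isometry $g$ fixes a point if and only if some positive power of $g$ does, if and only if $d(a,g^2a)\le d(a,ga)$ for one (equivalently, every) point $a$. By Serre's lemma, a finitely generated group fixes a point as soon as each of its elements does. Stabilizers of arcs are always pointwise stabilizers, and arcs are non-degenerate.

\begin{thm}[Rips theory, in the form {\cite[Theorem 9.14]{GL15}}]\label{thm:rips}
Let $(G,\calp)$ be relatively hyperbolic. Suppose that $G$ acts by isometries on an $\bbR$-tree with no global fixed point, that each $P_j$ fixes a point, and that each arc stabilizer is finite, parabolic or $\Zmax$. Then $(G,\calp)$ is not $\Zmax$-rigid.
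\end{thm}

\section{Dehn fillings}

\subsection{Quotients of the cusped graph}

For a Dehn kernel $K$, we write $X/K$ for the quotient graph, with loops and repeated edges discarded. Its vertices are the triples $(\bar g,j,n)$ with $\bar g\in G/K$, and $G/K$ acts freely on them. For deep enough fillings, this is the cusped graph of the filled group. An element of $G/K$ is called \emph{parabolic} if it is the image of a parabolic element, and \emph{hyperbolic} if it has infinite order and is not parabolic.

\begin{thm}[Dehn filling {\cite{Osi07,GM08}, \cite[Proposition 2.3]{AGM09}}]\label{thm:DF}
Let $(G,\calp)$ be relatively hyperbolic. There is a constant $\delta$ such that, for each finite set $F\subset G\setminus\{1\}$, there is a finite set $B\subset G\setminus\{1\}$ with the following property. If $K=\ngrp{N_1,\dots,N_k}$ is a Dehn kernel and no $N_j$ meets $B$, then
\begin{enumerate}[(a)]
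\item $K\cap F=\emptyset$;
\item $X/K$ is $\delta$-hyperbolic;
\item $K\cap P_j=N_j$ for all $j$, and $G/K$ is a hyperbolic group if each $N_j$ has finite index in $P_j$.
\end{enumerate}
\end{thm}

For these statements with torsion allowed, see \cite[\S2.3]{GMS19}. By (a), a sequence $(K_i)$ is cofinal if and only if each $g\in G\setminus\{1\}$ lies in only finitely many $K_i$. Assertion (c) is needed only for Theorems \ref{thm:A} and \ref{thm:C}.

\subsection{The ultraproduct}

Fix a cofinal sequence $(K_i)$. Put $G_i=G/K_i$ and $X_i=X/K_i$, and denote both quotient maps $G\to G_i$ and $X\to X_i$ by $q_i$. After discarding finitely many indices, every $X_i$ is $\delta$-hyperbolic.

Fix a non-principal ultrafilter $\omega$ on the set of indices. ``Almost all $i$'' means all $i$ in some member of $\omega$. The ultraproduct $\prod_\omega A_i$ is the set of sequences $(a_i)$ with $a_i\in A_i$, where two sequences are identified if they agree for almost all $i$. We write $[a_i]$ for the class of $(a_i)$. In particular we have $\sN=\prod_\omega\bbN$ and the ordered field $\sR=\prod_\omega\bbR$. An element of $\sR$ is \emph{finite} if it lies between two real numbers. Let
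\[
\Gamma=\prod\nolimits_\omega G_i,\qquad Y=\prod\nolimits_\omega X_i .
\]
Here $Y$ is a graph: its vertices are the classes of sequences of vertices, and $[x_i]$, $[y_i]$ are adjacent if $x_i$, $y_i$ are adjacent for almost all $i$. The group $\Gamma$ acts on $Y$, freely on vertices, and preserves the distance
\[
d([x_i],[y_i])=[d(x_i,y_i)]\in\sN .
\]
This distance is finite exactly when the two vertices lie in the same connected component of $Y$, and it is then the graph distance.

By a \emph{path} in $Y$ we mean the class $\sigma$ of a sequence of edge paths $\sigma_i$ in $X_i$. It has a length $\ell\in\sN$, and vertices $\sigma(s)=[\sigma_i(s_i)]$ for $s=[s_i]\in\sN$ with $s\le\ell$. It is a \emph{geodesic} if the $\sigma_i$ are geodesics. Thus any two vertices are joined by a geodesic, which stays in one component if its length is finite. Inequality \eqref{eq:thin} holds in $Y$ for $s\in\sN$, because it holds in each coordinate.

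\begin{lem}\label{lem:component}
The map $v\mapsto[q_i(v)]$ embeds $G$ in $\Gamma$, and identifies $X$ with a connected component of $Y$. The stabilizer of this component in $\Gamma$ is $G$.
\end{lem}

\begin{proof}
By cofinality the map is injective on $G$, hence on the vertices $(g,j,n)$ of $X$. It therefore sends edges to edges. Every neighbour of $q_i(v)$ in $X_i$ is the image of a neighbour of $v$. Since $v$ has finitely many neighbours, every neighbour of $[q_i(v)]$ in $Y$ is the image of one of them. So $X$ is a component of $Y$. If $\gamma\in\Gamma$ preserves it, then $\gamma=\gamma\cdot1$ is a vertex of $X$ of depth $0$, that is, an element of $G$.
\end{proof}

From now on we view $G$ inside $\Gamma$ and $X$ inside $Y$.

\subsection{Type preservation}

Call $[\gamma_i]\in\Gamma$ \emph{hyperbolic} if $\gamma_i$ is hyperbolic in $G_i$ for almost all $i$. Such an element has infinite order.

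\begin{lem}\label{lem:type}
Let $\gamma\in\Gamma$, and let $x$ be a vertex of $Y$.
\begin{enumerate}[(1)]
\item If $\gamma$ is hyperbolic, every path from $x$ to $\gamma x$ meets a $\Gamma$-translate of $X$.
\item If $\gamma$ is not hyperbolic, then $d(x,\gamma^2x)\le d(x,\gamma x)+2\delta$.
\item An element of $G$ is hyperbolic in $G$ if and only if it is hyperbolic in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Along a path in $X_i$ that avoids depth $0$, the index $j$ and the coset $\bar g\,q_i(P_j)$ of the vertex $(\bar g,j,n)$ do not change. So if such a path joins $x_i$ to $\gamma_ix_i$, then $\gamma_i$ is parabolic. Hence any path from $x$ to $\gamma x$ contains a vertex of depth $0$, and such a vertex is a translate of $1\in X$.

(2) If $p\in q_i(P_j)$, each power $p^m$ moves $(1,j,n)$ by at most $1$ once $n$ is large. Thus $m\tau(p)=\tau(p^m)\le1$ for all $m\geq 1$, and $\tau(p)=0$. Elements of finite order also have stable length $0$. Now apply \eqref{eq:lox} in each coordinate.

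(3) If $h\in G$ is parabolic or has finite order, the same is true of all its images. Conversely, if $h$ is not hyperbolic in $\Gamma$, then neither are its powers. By (2), $d(1,h^{2^m})\le d(1,h)+2\delta m$ for all $m$. By Lemma \ref{lem:component} these are distances in $X$, so $\tau(h)=0$ in $X$. By (F2), $h$ is not hyperbolic in $G$.
\end{proof}

\section{Isometries that almost fix a long geodesic}

For $a,\ell\in\sR$ with $\ell>0$, write $a\ll\ell$ if $n|a|\le\ell$ for every $n\in\bbN$. Let $x,y$ be vertices in different components of $Y$, so that $\ell=d(x,y)$ is infinite. The set
\[
H(x,y)=\{g\in\Gamma\mid d(x,gx)\ll\ell\ \text{ and }\ d(y,gy)\ll\ell\}
\]
is a subgroup of $\Gamma$.

\begin{lem}\label{lem:key}
Let $h\in H(x,y)$ be hyperbolic.
\begin{enumerate}[(1)]
\item Every $g\in H(x,y)$ commutes with a positive power of $h$.
\item If $g\in\Gamma$ commutes with $h$ and $gx=y$, then $d(x,g^2x)>\frac43\ell$.
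\end{enumerate}
\end{lem}

The second assertion says that an element commuting with $h$ cannot flip the geodesic from $x$ to $y$. The reason is that $h$ translates along it in a definite direction.

\begin{proof}
Fix a geodesic $\sigma$ from $x$ to $y$. For $g\in H(x,y)$ put $t(g)=d(x,gy)-\ell$, and note that $t(g)\ll\ell$. We first check that $g$ acts on the middle of $\sigma$ almost as the translation by $t(g)$:
\begin{equation}\label{eq:transl}
d\big(g\sigma(r),\,\sigma(r+t(g))\big)\le2\delta\qquad\text{for all $r\in\sN$ with }\ \tfrac15\ell\le r\le\tfrac45\ell .
\end{equation}
Let $\beta$ be a geodesic from $x$ to $gy$; its length is $\ell+t(g)$. The products $(x|gx)_{gy}$ and $(y|gy)_x$ both differ from $\ell$ by an amount $\ll\ell$. The vertices $g\sigma(r)$ and $\beta(r+t(g))$ are both at distance $\ell-r$ from $gy$, so \eqref{eq:thin} at $gy$ shows that they are $\delta$-close. By \eqref{eq:thin} at $x$, so are $\beta(r+t(g))$ and $\sigma(r+t(g))$. This proves \eqref{eq:transl}.

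Next we choose a vertex of $\sigma$ at which the action is proper. Let $m=\lfloor\ell/4\rfloor$. Join $\sigma(m)$ to $h\sigma(m)$ by following $\sigma$ to $\sigma(m+t(h))$, and then a geodesic of length at most $2\delta$. By Lemma \ref{lem:type}(1), this path meets a translate of $X$. Its final geodesic stays in one component, so some vertex $z=\sigma(s)$ with $s-\ell/4\ll\ell$ lies in a translate of $X$. As $X$ is locally finite and $\Gamma$ acts freely on vertices, the set
\[
F=\{\gamma\in\Gamma\mid d(z,\gamma z)\le8\delta\}
\]
is finite.

(1) Let $g\in H(x,y)$ and $n\ge1$. By \eqref{eq:transl}, both $gh^nz$ and $h^ngz$ are within $4\delta$ of $\sigma(s+t(g)+t(h^n))$. Hence $g\m h^{-n}gh^n\in F$. Two of these elements coincide, say for $n<n'$, and then $g$ commutes with $h^{n'-n}$.

(2) Suppose that $d(x,g^2x)\le\frac43\ell$, so that $(x|g^2x)_y\ge\ell/3$. Apply \eqref{eq:thin} at $y$ to the geodesic $g\sigma$ and the reverse of $\sigma$. This gives
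\begin{equation}\label{eq:flip}
d\big(g\sigma(r),\,\sigma(\ell-r)\big)\le\delta\qquad\text{for } 0\le r\le\ell/3 .
\end{equation}
Let $n\ge1$ and $t=t(h^n)$. By \eqref{eq:transl} and \eqref{eq:flip}, the vertex $gh^nz$ is within $3\delta$ of $\sigma(\ell-s-t)$, while $h^ngz$ is within $3\delta$ of $\sigma(\ell-s+t)$. Since $gh^n=h^ng$, we get $|t|\le3\delta$, and so $d(z,h^nz)\le5\delta$ by \eqref{eq:transl}. Thus all positive powers of $h$ lie in the finite set $F$, although $h$ has infinite order.
\end{proof}

\section{Rigidity theorems}

We now state the general theorem. Objects attached to $(G',\calp')$ are denoted with a prime.

\begin{thm}\label{thm:main}
Let $(G,\calp)$ and $(G',\calp')$ be non-elementary $\Zmax$-rigid relatively hyperbolic groups, with cofinal sequences of Dehn kernels $(K_i)$ and $(K'_i)$. For each $i$, let $\phi_i\colon G_i\to G'_i$ be an isomorphism that maps the set of hyperbolic elements of $G_i$ onto that of $G_i'$.

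Then there is an isomorphism $\phi\colon G\to G'$ with the following properties.
\begin{enumerate}[(1)]
\item For infinitely many $i$, the maps $q'_i\circ\phi$ and $\phi_i\circ q_i$ differ by an inner automorphism of $G'_i$.
\item A subgroup $A$ of $G$ is finite or parabolic if and only if $\phi(A)$ is. If all peripheral subgroups of $G$ and $G'$ are infinite, then $\phi(\calp)=\calp'$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem 5.2]{DG18}, the $\phi_i$ are \emph{type preserving}: a subgroup of $G_i$ lies in the image of a finite or parabolic subgroup of $G$ if and only if the analogous property holds for its image under $\phi_i$. Applied to infinite cyclic subgroups, this gives our hypothesis. So Theorem \ref{thm:main} contains that statement, as well as Theorem \ref{thm:B}.
\end{rem}

We use the same $\delta$ and $\omega$ for both groups, and identify $\Gamma$ with $\prod_\omega G'_i$ by means of the $\phi_i$. Then $G$ and $G'$ are subgroups of $\Gamma$, which acts on both $Y$ and $Y'$. By hypothesis, the two notions of a hyperbolic element of $\Gamma$ agree, and Lemmas \ref{lem:component}, \ref{lem:type} and \ref{lem:key} apply to either action. Since $G$ and $G'$ are non-elementary, each contains a hyperbolic element by (F1).

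\subsection{Uniqueness of the invariant component}

\begin{prop}\label{prop:unique}
If $\theta\in\Gamma$ satisfies $\theta\m G\theta\subset G$, then $\theta\in G$.
\end{prop}

\begin{proof}
The group $G$ preserves the components $X$ and $\theta X$ of $Y$. Suppose they are distinct, and pick vertices $x\in X$ and $y\in\theta X$. Each element of $G$ moves $x$ and $y$ by finite distances, so $G\subset H(x,y)$. For a hyperbolic $h\in G$, Lemma \ref{lem:key}(1) gives $G=E^+(h)$. Then $G$ is virtually cyclic, a contradiction. So $\theta X=X$, and $\theta\in G$ by Lemma \ref{lem:component}.
\end{proof}

\subsection{Existence of an invariant component}

\begin{prop}\label{prop:exists}
There is $\gamma\in\Gamma$ such that $\gamma\m G\gamma\subset G'$.
\end{prop}

\begin{proof}
The group $G$ acts on $X'_i$ through $\phi_i\circ q_i$. Let $\lambda_i$ be the minimum of $\max_{s\in S}d(v,sv)$ over the vertices $v$ of $X_i'$, and let $o_i$ be a vertex realizing it. Put $\lambda=[\lambda_i]$ and $o=[o_i]\in Y'$.

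If $\lambda$ is finite, then $G$ preserves the component of $o$. Take a hyperbolic $h\in G$. A geodesic from $o$ to $ho$ stays in this component, which is therefore a translate $\gamma X'$ by Lemma \ref{lem:type}(1). The stabilizer of $\gamma X'$ is $\gamma G'\gamma\m$, and we are done.

Suppose now that $\lambda$ is infinite. We shall contradict $\Zmax$-rigidity. Let $T$ be the $\omega$-limit of the pointed spaces $(X'_i,d/\lambda_i,o_i)$. Its points are represented by the vertices $x\in Y'$ for which $d(o,x)/\lambda$ is finite, and its metric is $d_T(x,y)=\lim_\omega d(x_i,y_i)/\lambda_i$. It is geodesic and $0$-hyperbolic, hence an $\bbR$-tree, and $G$ acts on it by isometries. By minimality of $\lambda_i$, each point of $T$ is moved at least $1$ by some $s\in S$, so there is no global fixed point.

\emph{Peripheral subgroups.} An element $p\in P_j$ is not hyperbolic in $\Gamma$. By Lemma \ref{lem:type}(2) applied to $Y'$, we have $d_T(a,p^2a)\le d_T(a,pa)$ for $a\in T$, so $p$ fixes a point. By Serre's lemma, $P_j$ fixes a point.

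\emph{Arc stabilizers.} Let $A\subset G$ be the stabilizer of an arc of $T$, whose endpoints are represented by $x,y\in Y'$. The ratio $d(x,y)/\lambda$ has a positive real limit, so $A=G\cap H(x,y)$. Assume that $A$ is neither finite nor parabolic. By (F1) it contains a hyperbolic element $h$, and $A\subset E^+(h)$ by Lemma \ref{lem:key}(1).

Conversely, let $g\in E^+(h)$ commute with $h^n$, where $n\geq1$. Suppose that $g$ moves an endpoint $a$ of the arc, say the one represented by $x$. Then $h^n$ fixes the distinct points $a$ and $ga$, so $h^n\in H(x,gx)$. Lemma \ref{lem:key}(2) gives
\[
d_T(a,g^2a)\ge\tfrac43\, d_T(a,ga)>d_T(a,ga).
\]
Hence no positive power of $g$ fixes a point of $T$. This is absurd, because some positive power of $g$ lies in $\grp h$ by (F2). So $A=E^+(h)$, which is $\Zmax$.

The hypotheses of Theorem \ref{thm:rips} are satisfied, and this is the desired contradiction.
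\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:exists} and symmetry, there are $\gamma,\eta\in\Gamma$ with $\gamma\m G\gamma\subset G'$ and $\eta\m G'\eta\subset G$. Then
\[
(\gamma\eta)\m G(\gamma\eta)\subset\eta\m G'\eta\subset G .
\]
By Proposition \ref{prop:unique}, $\gamma\eta\in G$, so both inclusions are equalities. Thus $\phi(g)=\gamma\m g\gamma$ defines an isomorphism $G\to G'$.

Write $\gamma=[\gamma_i]$ with $\gamma_i\in G'_i$. For each $g\in G$, the equality
\[
q'_i(\phi(g))=\gamma_i\m\,\phi_i(q_i(g))\,\gamma_i
\]
holds for almost all $i$. So for almost all $i$ it holds on the finite set $S$, and hence on $G$. This proves (1).

By Lemma \ref{lem:type}(3), an element $g\in G$ is hyperbolic if and only if $\phi(g)$ is. The first part of (2) then follows from (F1). If the peripheral subgroups are infinite, (F3) shows that they are exactly the maximal infinite parabolic subgroups, so $\phi(\calp)=\calp'$.
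\end{proof}

\subsection{Finite Dehn fillings}

As in \cite{DG18}, we compare characteristic fillings. For a finitely generated group $P$, let $C_n(P)$ be the intersection of its subgroups of index at most $n$. It is a characteristic subgroup of finite index. Put
\[
L_n=\ngrp{C_n(P_1),\dots,C_n(P_k)}\lhd G .
\]
If the $P_j$ are residually finite, then $(L_n)$ is cofinal. The following corollary contains Theorem \ref{thm:A}.

\begin{cor}\label{cor:finite}
Let $(G,\calp)$ and $(G',\calp')$ be non-elementary $\Zmax$-rigid relatively hyperbolic groups with infinite residually finite peripheral subgroups. The following are equivalent:
\begin{enumerate}[(a)]
\item $(G,\calp)\simeq(G',\calp')$;
\item every finite Dehn filling of either pair is isomorphic, with its peripheral structure, to a finite Dehn filling of the other;
\item $G/L_n\simeq G'/L'_n$ as abstract groups, for infinitely many $n$.
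\end{enumerate}
\end{cor}

\begin{proof}
Clearly (a) implies (b). In a finite Dehn filling, the hyperbolic elements are just the elements of infinite order, and every isomorphism preserves these. So (c) implies (a) by Theorem \ref{thm:main}.

Assume (b). For a finite Dehn filling $Q$, let $w(Q)$ be the sum of the orders of its peripheral subgroups, counting one from each conjugacy class. Take $n$ so large that Theorem \ref{thm:DF}(c) applies to $L_n$ and $L'_n$, and let $G'/K'$ be a finite filling isomorphic to $G/L_n$ with its peripheral structure.

The peripheral subgroups $\bar P\simeq P_j/C_n(P_j)$ of $G/L_n$ satisfy $C_n(\bar P)=1$, hence so do those of $G'/K'$. An epimorphism $P\to\bar P$ maps $C_n(P)$ into $C_n(\bar P)$, so $L'_n\subset K'$. The projection $G'/L'_n\to G'/K'$ maps peripheral subgroups onto peripheral subgroups, and is onto on their conjugacy classes. Therefore
\[
w(G/L_n)=w(G'/K')\le w(G'/L'_n).
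\]
By symmetry this is an equality, so the projection is injective on the image of each $P'_j$. Since $K'$ is normally generated by subgroups of the $P'_j$, we get $K'=L'_n$. This proves (c).
\end{proof}

\section{Application to the isomorphism problem}

We use two algorithms. Papasoglu's algorithm \cite{Pap96} halts on a finite presentation exactly when the group is hyperbolic, and then provides a solution to its word problem. The algorithm of \cite{DG11} decides whether two hyperbolic groups, given by finite presentations, are isomorphic. The strategy below is that of \cite[\S6]{DG18}, except that we do not need to compute presentations of the peripheral subgroups.

\begin{lem}\label{lem:compute}
From the input of Theorem \ref{thm:C} and an integer $n\geq 1$, one can compute a finite presentation of $G/L_n$.
\end{lem}

\begin{proof}
Let $A$ be the given generating set of $P=P_j$. We claim that one can decide whether a map $f\colon A\to\Sym(n)$ extends to a homomorphism on $P$. Run two searches in parallel. The first looks for a word on $A$ that is trivial in $G$ and has non-trivial image under $f$. It halts exactly when $f$ does not extend.

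The second looks for a hyperbolic group $Q$, obtained from $G$ by adding finitely many relators, such that the image $\bar P$ of $P$ in $Q$ is finite and $f$ factors through a homomorphism $\bar P\to\Sym(n)$. When these conditions hold, they can be certified using Papasoglu's algorithm and the word problem of $Q$. If such a group $Q$ exists, then $f$ extends. Conversely, if $f$ extends, then $Q=G/L_m$ works for all large $m$, by Theorem \ref{thm:DF}(c). This proves the claim.

So we can list all homomorphisms $P\to\Sym(n)$. The intersection of their kernels is $C_n(P)$. Its preimage in the free group on $A$ is the kernel of an explicit map to a finite group, and Schreier's method gives finitely many generators for it. We add these words, for all $j$, to the relators of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
An isomorphism $(G,\calp)\to(G',\calp')$ is witnessed by finitely many words and finitely many consequences of the relators. So an exhaustive search finds one if it exists.

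At the same time, for all $n$ in parallel, compute presentations of $G/L_n$ and $G'/L'_n$ and run Papasoglu's algorithm on them. Whenever both are found to be hyperbolic, decide whether they are isomorphic. A negative answer for some $n$ shows that the pairs are not isomorphic, since an isomorphism of pairs sends $L_n$ to $L'_n$. If the pairs are not isomorphic, a negative answer occurs for all large $n$, by Theorem \ref{thm:DF}(c) and Corollary \ref{cor:finite}. So one of the two procedures halts, with the correct answer.
\end{proof}

\end{document}
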